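# Exact time laws for the divergence quantifier of recurrence plots in conservative maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The divergence $DIV$ is the inverse length of the longest diagonal line of a recurrence plot. Daquin and Kovács found numerically that its space average, for orbits of length $N$, decays like $1/N$ on regular components of the standard map and roughly like $1/\sqrt N$ on chaotic ones. We prove both laws for the standard map with a triangular kick, in which an island coexists with a chaotic sea. On the sea, $\sqrt N\,DIV$ converges to an explicit Rayleigh distribution, and $\langle DIV\rangle\sim0.517\ldots/\sqrt N$. For the sine kick we prove the regular law and determine the exact threshold below which $DIV$ detects a chaotic component. For large $K$, detection succeeds outside a set of area $O(1/\ln K)$. If moreover $K\in2\pi\mathbb N$, then $DIV\le N^{-1/6+o(1)}$ outside such a set. The exponent $-1/2$ for the sine kick remains open.

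## 1. Introduction

A recurrence plot (Eckmann et al., 1987) marks the pairs of times at which an orbit occupies nearby positions. Its diagonal lines record how long two stretches of the orbit stay together. The inverse length of the longest one, $DIV=1/\ell_{\max}$, is traditionally read as a proxy for the largest Lyapunov exponent (Webber and Zbilut, 1994).

Daquin and Kovács (2025) studied this quantifier on the standard map. Their fits gave exponents close to $-1$ on regular components and close to $-1/2$ on chaotic ones. They noticed that sticky episodes cause sudden drops of $DIV$, and they left an analytical explanation to future work.

The rigorous literature concerns other quantities or other regimes. Grendár et al. (2013) prove strong laws for the recurrence rate and the determinism. Barros et al. (2019) show that longest matches grow logarithmically under fast mixing. Rousseau and Todd (2022) study the shortest distance between slowly mixing orbits. We know of no previous proof of a power law for $DIV$ on a chaotic sea.

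We have two aims. The first is to establish both laws, with constants and fluctuations, in a map with mixed phase space. We use a piecewise linear standard map of Wojtkowski (1981), for which Altmann et al. (2006) found return time tails $t^{-2}$ numerically and by a scaling argument. The second is to prove that $DIV$ detects chaos in the standard map itself.

Several ideas come from earlier work.

- The growth of segments follows Przytycki (1983) and Chernov and Zhang (2009).
- Ergodicity of the sea is a by-product for which we claim no novelty. See Myers Hill (2023) for the closely related linked twist maps.
- Clusters of long excursions produce a similar constant in the stadium billiard (Bálint and Gouëzel, 2006).
- Our treatment of clusters follows Davis and Hsing (1995) and Mikosch and Wintenberger (2014).
- The exponential law uses an idea of Haydn et al. (2005).
- Hyperbolic times are used as in Alves et al. (2000) and Crovisier and Pujals (2018).

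Sec. 2 fixes the setting. Sec. 3 establishes the time laws, Sec. 4 assesses $DIV$ as a chaos indicator for the sine kick, and Sec. 5 concludes. Two appendices contain the technical estimates.

## 2. Models and tools

### 2.1 The two maps

On the torus $(\mathbb R/2\pi\mathbb Z)^2$ consider
$$p_{n+1}=p_n+\phi(\theta_n),\qquad \theta_{n+1}=\theta_n+p_{n+1}.$$
The *standard map* has $\phi(\theta)=K\sin\theta$. The *triangular map* has $\phi(\theta)=2\arcsin(\sin\theta)$. We write $f$ for the map under discussion and $z_n=(\theta_n,p_n)$.

### 2.2 The divergence

Let $d$ be the Euclidean distance on the torus, and fix a Theiler window $w\ge0$. A pair $0\le i,j<N$ with $|i-j|>w$ is recurrent if $d(z_i,z_j)\le\epsilon_i$. The length of the longest diagonal run of recurrent pairs is $\ell_{\max}$, and $DIV=1/\max(\ell_{\max},1)$.

The threshold is either a fixed number $\epsilon$, or the smallest value for which a fraction at least $RR$ of all pairs lies within it. This fixed rate may be imposed globally or row by row. Note that $\ell_{\max}$ is nondecreasing in the thresholds. If the orbit equidistributes for a non-atomic measure, fixed-rate thresholds are eventually bounded away from zero, because small balls have uniformly small measure.

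Below, $c$ and $C$ denote positive constants that may change from line to line.

### 2.3 Chaotic components

We use two results on the standard map.

**Pesin (1977).** Up to a null set, the points with Lyapunov exponent $\lambda>0$ form countably many ergodic components of positive area. Each consists of $P$ pieces, permuted cyclically, on which $f^P$ is Bernoulli.

**Slijepčević (2026)**, strengthening the positive entropy theorem of OpenAI (2026). For all large $K$, the set where $\lambda<\frac34\ln(K+4)$ has area $O(1/\ln K)$.

## 3. Time behavior of $DIV$

### 3.1 Regular orbits

Call an orbit *regular* if it is periodic, or if it lies on finitely many closed curves permuted by $f$, with return map conjugate to a rotation.

**Proposition 1.** *On a regular orbit, $\ell_{\max}=N-O(1)$ at any fixed threshold or fixed rate. At a fixed threshold, $\langle DIV\rangle\sim1/N$ over any positive-area family of such curves whose number and total length are integrable.*

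*Proof.* For every $\epsilon>0$, the conjugacy gives $m>w$ with $\sup_n d(z_n,z_{n+m})\le\epsilon$. For periodic orbits this also holds with $\epsilon=0$. With Sec. 2.2, this proves the first claim.

For the second, cut the curves into $Q$ arcs of diameter at most $\epsilon$. The preimages of their endpoints delimit at most $2Qn$ itineraries of length $n$. If $N-n\ge2Qn(w+1)$, two windows more than $w$ steps apart share an itinerary, so $\ell_{\max}\ge n$. Thus $N\,DIV\le CQ$, and dominated convergence applies. ∎

### 3.2 The triangular map

Put $\xi_n=2\theta_n/\pi\in\mathbb R/4\mathbb Z$ and $(u,v)=(\xi_{n-1},\xi_n)$. Then
$$f(u,v)=(v,G(v)-u),$$
where $G(v)=4v$ on $J=(-1,1)$ and $G=0$ on $I=[1,3]$. The square $I\times I$ is an island on which $f^4=\mathrm{id}$. Its complement, the *sea*, has three quarters of the area. Let $\mu$ be normalized area on the sea, and set
$$\kappa=\frac13\left(\frac{15+16\ln2}{15-16\ln2}+\frac{112+15\ln15}{112-15\ln15}\right)=2.937\ldots$$

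**Theorem 2.** *Use a fixed threshold $0<\epsilon\le1$, or a fixed rate $0<RR\le5\%$ (global or row by row). On the island, $\langle DIV\rangle\sim1/N$. On the sea, for every $y>0$,*
$$\mu\big(\sqrt N\,DIV>y\big)\to e^{-\kappa y^2},\qquad \langle DIV\rangle\sim\sqrt{\frac{\pi}{4\kappa N}}=\frac{0.517\ldots}{\sqrt N},$$
*and $\ln DIV/\ln N\to-1/2$ almost everywhere.*

The claim on the island follows from $f^4=\mathrm{id}$. The next three subsections treat the sea.

### 3.3 Excursions

Let $S=J\times J$, with normalized area $\nu$. Let $F$ be the first return map to $S$ and $R$ the return time. With $h_k=4kv-u$, an orbit starting at $(u,v)\in S$ reads $u,v,h_1,-v,-h_2,v,h_3,\dots$ until it returns. Hence
$$F(u,v)=(-1)^{k-1}(v,h_k),\qquad R=2k-1,$$
where $k$ is the first index with $h_k\in J$ modulo 4. Almost every orbit of the sea visits $S$, so Kac's formula gives $\mathbb E_\nu R=3$.

Write $R_j=R\circ F^j$ and $T_j=R_0+\dots+R_{j-1}$. A $\mu$-distributed point is $f^ix$, where $x$ has law $\nu_R=(R/3)\nu$ and $i$ is uniform in $[0,R(x))$.

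The *cells*, on each of which $F$ is affine, are as follows.

- Three cells have $k=1$: the *central* cell $|h_1|<1$ and two corner cells $3<|h_1|<5$.
- Two cells have $k=2$: the cell $\{1<h_1<3<h_2<5\}$ and its opposite.
- The cells with $k\ge3$ form four *fans* $\{0<a<4\eta,\ 8\eta-a<2\}$. Here $(u,v)=\pm(1-a,1-\eta)$ (type A) or $\pm(-1+a,\eta)$ (type B).

In a fan, cell $k$ is given by $0<\sigma<4\eta$, where $\sigma=4k\eta-2-a$. In particular $R=1/\eta+O(1)$ and $\nu(R>t)\le Ct^{-2}$.

An excursion from a fan stays within $C\eta$ of
$$\Sigma=\partial(I\times I)\cup(I\times\{0\})\cup(\{0\}\times I).$$
On $\Sigma$ we have $f^4=\mathrm{id}$, and $f$ is Lipschitz. Therefore **$s$ consecutive steps close enough to $\Sigma$ produce a diagonal of length at least $s-m_0$**, where $m_0$ is the first multiple of 4 above $w$.

For small $\eta$, an excursion is followed within four returns by another of the same type, with parameter $\eta'$. Up to a global sign, the coordinates from the end of the first excursion onward are
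$$\begin{aligned}
\text{A:}&\quad 1-\eta,\ \ 1-\sigma\ \ \big|\ \ -1+(\eta-4\sigma),\ \ -1+(4\eta-15\sigma),\\
\text{B:}&\quad \eta,\ \ -1+\sigma,\ \ 4\sigma-\eta\ \ \big|\ \ 1-(4\eta-15\sigma),\ \ -(15\eta-56\sigma).
\end{aligned}$$
The next fan is reached at the bar if $\sigma>\eta/4$ (type A) or $\sigma>4\eta/15$ (type B). Otherwise it is reached at the end of the list. Thus
$$\eta'=\sigma\ \text{ or }\ 4\eta-15\sigma\quad\text{(A)},\qquad \eta'=4\sigma-\eta\ \text{ or }\ 15\eta-56\sigma\quad\text{(B)}.\tag{1}$$

Both branches map affinely onto $(\eta/\beta,\beta\eta)$, with $\beta=4$ for type A and $\beta=15$ for type B. So if $\sigma$ is uniform on $(0,4\eta)$, then $\eta'/\eta$ is uniform on $(1/\beta,\beta)$, and
$$m_\beta:=\mathbb E[\eta/\eta']=\frac{2\ln\beta}{\beta-1/\beta}<1,\qquad \sum_{\beta=4,15}\frac{1+m_\beta}{1-m_\beta}=3\kappa.\tag{2}$$

A *segment* is a line segment $W\subset S$ of the form $u=u_0+\tau v$, with $0\le\tau\le1/3$. Its length $|W|$ is measured along $v$, and it is *full* if $|W|=2$. Its piece in cell $k$ is expanded by $4k-\tau\ge11/3$ onto a segment with $\tau'=1/(4k-\tau)$.

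Start from a uniform point $x$ on a segment $W_0$. Let $\mathcal F_j$ be generated by $W_0$ and the first $j$ cells visited. Given $\mathcal F_j$, the point $F^jx$ is uniform on a segment $W_j$, and $(W_j)$ is a Markov chain. The measure $\nu$ is a mixture of full vertical segments. Passing to $\nu_R$ changes only the first step of the chain.

Set $q=1/10$ and $V(W)=|W|^{-q}$. The following estimates are proved in Appendix A.

**Lemma 3.** *There is $\vartheta<1$ such that the following hold.*

1. *$\mathbb E[V(W_{j+1})\mid\mathcal F_j]\le\vartheta V(W_j)+C$.*
2. *The law of the sequence of cells visited from time $n$ on converges in total variation to its law under $\nu$, uniformly for bounded $V(W_0)$. In particular $\mu$ is ergodic.*
3. *$\mathbb E_{\nu_R}V(W_1)<\infty$. For $j\ne0$ and $t\ge s>0$,*
$$\nu(R_0>t,\ R_j>s)\le Ct^{-2}\big(\vartheta^{|j|}(t/s)^q+s^{-q}\big).$$
4. *For $j,m,L\ge1$,*
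$$\nu_R\big(T_j\ge m,\ \ |\theta_n-\theta_{n-m}|\le1\text{ for all }T_j\le n\le T_{j+L}\big)\le Ce^{-cL}.$$
5. *For $\rho>0$ there is $r>0$ such that, with $\mu$-probability $1-O(1/N)$, no ball of radius $r$ contains $\rho N$ of the points $z_0,\dots,z_{N-1}$.*

We fix $V_*$ so large that item 1 is a strict contraction above $V_*$.

### 3.4 Sums over blocks

Fix a small $\delta>0$, let $t\to\infty$, and group the excursions into blocks of $b=\lceil\ln^2t\rceil$. Call an excursion *long* if $R_j>\delta t$. In a block, let $B$ be the total duration of the long excursions and $B'$ that of the others. By Lemma 3(3),
$$\nu(\text{excursions }0\text{ and }j\text{ are long for some }k<j\le2b)\le C(\delta t)^{-2}(\vartheta^k+o(1)).\tag{3}$$

**Lemma 4.**

*(a) For $\gamma>0$ and large $t$, $\nu(B'>\gamma t)\le C\delta\gamma^{-3}bt^{-2}$.*

*(b) $\nu(B>t)\sim\kappa_\delta\,bt^{-2}$, where $\kappa_\delta\to3\kappa$ as $\delta\to0$.*

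*(c) Uniformly in $n$, the $\nu$-probability that $B\le t$ in $n$ consecutive blocks is $\exp(-\kappa_\delta nb/t^2)+o(1)$.*

*Proof.* (a) Put $U=\delta t$ and $\bar R_j=R_j\mathbf 1_{R_j\le U}$. Then $\mathbb E\bar R_j^3\le CU$. Integrating Lemma 3(3) against $(st)^{1/2}ds\,dt$ gives
$$\mathbb E(\bar R_i\bar R_l)^{3/2}\le CU(\vartheta^{|l-i|}+U^{-q}).$$
By Hölder's inequality, for $i\le j\le l$,
$$\mathbb E\bar R_i\bar R_j\bar R_l\le CU(\vartheta^{l-i}+U^{-q})^{2/3}.$$
Summing gives $\mathbb EB'^3\le CbU$. Markov's inequality proves (a).

(b) Let $\eta_0,\eta_1,\dots$ be the successive fan parameters. Each fan has $\nu$-density $\eta\,d\eta$ near its vertex. So for each type, the variable $y=t\eta_0$ has limiting intensity $2y\,dy$ under $t^2\nu$.

A segment in a fan on which $t\eta$ ranges over a fixed interval $(y_1,y_2)$, $y_1>0$, crosses of order $t$ cells. All but two are crossed completely, and those two have probability $O(1/t)$. On a completely crossed cell, $\eta$ is constant up to a factor $1+O(1/t)$, and $\sigma$ is uniform on its whole range. By (1), the next fan visit is a mixture of two segments of the same kind.

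Start from vertical segments and use induction. Then $(\eta_0/\eta_j)_{j\le k}$ converges to $(\Theta_j)_{j\le k}$, independently of $y$. Here $\Theta_j$ is a product of $j$ independent copies of the ratio $\eta/\eta'$ in (2). Put
$$X_\alpha=\sum_{j\ge1}\Theta_j\mathbf 1_{\Theta_j>\alpha},\qquad\text{so that}\quad \mathbb EX_0=\frac{m_\beta}{1-m_\beta}.$$

Let $B_i$ be the part of $B$ coming from indices at least $i$. Then
$$\nu(B>t)=\sum_{i<b}\nu(B_i>t\ge B_{i+1}),$$
and the $i$-th event requires excursion $i$ to be long. By (3), we may truncate $B_i$ after $k$ fan visits, let $t\to\infty$, and then let $k\to\infty$. The last $4k$ values of $i$ are negligible. This proves the asymptotics, with
$$\kappa_\delta=\sum_\beta\mathbb E\int_0^{1/\delta}\mathbf 1\{X_{\delta y}\le y<1+X_{\delta y}\}\,2y\,dy.$$
The function $y-X_{\delta y}$ increases with slope at least one. The indicator is therefore supported on an interval of length at most one inside $[0,1+X_0]$. By dominated convergence and (2),
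$$\kappa_\delta\to\sum_\beta\mathbb E[1+2X_0]=3\kappa.$$

(c) Let $E_i$ be the event $B>t$ in block $i$, and put $\pi_t=\nu(E_0)$ and $g(n)=\nu(E_0^c\cap\dots\cap E_{n-1}^c)$.

On $E_0\cap E_1$, either two long excursions are more than $k$ indices apart, or one is within $k$ of the common boundary. By (3), $\nu(E_0\cap E_1)=o(\pi_t)$.

Given $E_0$, the mean of $V(W_b)$ is $O(t^2)$. After $b/2$ more returns it is bounded, by Lemma 3(1). By Lemma 3(2), the itinerary from block 2 on is then within $o(1)$ of the stationary one. Hence, uniformly in $n$,
$$g(n)-g(n+1)=\nu(E_0\cap E_1^c\cap\dots\cap E_n^c)=\pi_t\big(g(n)+o(1)\big).$$
Solving this recursion gives $g(n)=(1-\pi_t)^n+o(1)$. ∎

### 3.5 Proof of Theorem 2

We first take a fixed threshold.

**Limit law.** Let $t\sim\sqrt N/y$ and $\gamma>0$. By the ergodic theorem, with probability tending to one the observed orbit spans between $(1-\gamma)N/3b$ and $(1+\gamma)N/3b$ blocks. We discard the following events.

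- Some block has $B'>\gamma t$.
- Two long excursions have index distance in $(k,2b]$.
- A long excursion lies in the first block, or within $k$ indices of the end of a block on either side.
- Some diagonal is not covered by $b$ consecutive excursions.

For fixed $y$, the first three events have total $\nu$-probability at most $C\delta\gamma^{-3}+C\delta^{-2}\vartheta^k+o(1)$. When this is small, so is their $\nu_R$-probability, by absolute continuity. The fourth event has probability $O(N^2e^{-cb})$ by Lemma 3(4).

Outside these events, each diagonal lies within two adjacent blocks, and at most one of them has long excursions. So $\ell_{\max}\le\max B+2\gamma t$, where the maximum is over the first $(1+\gamma)N/3b$ blocks.

Conversely, the long excursions of a block lie within $k$ returns of each other. By (1), the orbit stays within $C15^k/(\delta t)$ of $\Sigma$ from the first to the last of them. So $\ell_{\max}\ge\max B-m_0$, where the maximum is over the first $(1-\gamma)N/3b$ blocks.

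By Lemma 3(2), Lemma 4(c) also holds under $\nu_R$. Let $N\to\infty$, $k\to\infty$, $\delta\to0$ and $\gamma\to0$, in this order. We obtain
$$\mu(\ell_{\max}\le\sqrt N/y)\to e^{-\kappa y^2}.$$

**Space average.** We claim that
$$\mu(\ell_{\max}<s)\le Cs^2/N\qquad(s\ge1).\tag{4}$$
It suffices to treat large $s\le N/2$.

By Lemma 4(c) and $\mathbb E_\nu R=3$, there is $A$ such that, with $\nu$-probability at least $1/2$, an excursion longer than $s$ starts before time $As^2$. By Lemma 3(2), after increasing $A$, the same holds with probability at least $1/4$ from every segment with $V\le V_*$. Call this a trial.

A failed trial stops after $O(s^2)$ returns, so the mean of $V$ at its end is $O(s^2)$. By Lemma 3(1), the condition $V\le V_*$ is restored after $O(\ln s)$ returns on average. Each of these lasts at most $s$, unless it is itself a success.

Repeating the trials, the mean time from $T_1$ to the start of an excursion longer than $s$ is $O(s^2)$. The first return occurs after time $N/4$ with $\mu$-probability $O(1/N)$. Markov's inequality now gives (4).

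By (4), $\mu(\sqrt N\,DIV>y)\le C/y^2$. So $\sqrt N\,DIV$ is uniformly integrable, and its mean tends to
$$\int_0^\infty e^{-\kappa y^2}dy=\sqrt{\pi/4\kappa}.$$

**Almost sure exponent.** Apply (4) and the Borel–Cantelli lemma along powers of two. This gives $\ell_{\max}\ge N^{1/2-\gamma}$ eventually. Lemma 3(4) and the tail of $R$ give, eventually,
$$\ell_{\max}\le\ln^2N\,\max_{j\le N}R_j\le N^{1/2+\gamma}.$$

**Fixed rate.** Let $z$ be in the sea and $|h|\le1$. The island is defined by confining each of $\theta$ and $\theta-p$ to a half circle, and $h$ changes each by less than $\pi/2$. So $z+h$ and $z-h$ cannot both lie in the island.

The unit ball around $z$ therefore has $\mu$-measure at least $1/(6\pi)>0.05$. By ergodicity, the thresholds almost surely lie eventually in a fixed interval $[r,1]$. Monotonicity transfers the limit law and the almost sure exponent.

By Lemma 3(5), some threshold falls below $r$ with probability only $O(1/N)$. This event contributes $O(1/N)$ to $\langle DIV\rangle$, so the average transfers as well. ∎

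### 3.6 Comments on the generality of the result

At a fixed threshold, the proof uses only $|\theta-\theta'|\le d\le C\,\mathrm{dist}$, where $\mathrm{dist}$ is the torus distance. The same $\kappa$ thus holds for the $L_1$ and $L_\infty$ norms, for the scalar observable $\theta$, and for its delay embeddings. This agrees with the insensitivity to these choices that Daquin and Kovács observed.

The limit law is not a point mass. The relative spread of $DIV$ across chaotic orbits therefore persists as $N\to\infty$.

The exponent $-1/2$ comes from the $t^{-2}$ tail of the sticky episodes. Heuristically, a tail $t^{-\alpha}$ should give the exponent $-1/\alpha$.

## 4. Performance of $DIV$ as a chaos indicator for the standard map

### 4.1 The critical threshold

Let $K$ be arbitrary, and let $\mu$ now be normalized area on a chaotic component. Define
$$D_m=\max_{z\in\operatorname{supp}\mu}d(z,f^mz),\qquad\epsilon_c=\inf_{m>w}D_m.$$

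**Theorem 5.** *We have $\epsilon_c>0$. For $\mu$-almost every orbit, $N\,DIV\to\infty$ if $\epsilon<\epsilon_c$, and $N\,DIV\to1$ if $\epsilon\ge\epsilon_c$.*

*Proof.* Let $D^{(r)}>0$ be the largest distance between points in the supports of two pieces whose indices differ by $r$ modulo $P$. For $m\equiv r$ we have $0<D_m\le D^{(r)}$, and $D_m\to D^{(r)}$ by mixing. So the infimum is positive and attained. If $\epsilon\ge\epsilon_c$, then $\ell_{\max}\ge N-m$ for a minimizing $m$.

Let $\epsilon<\epsilon_c$. Choose a finite partition refining the pieces, with the following property. For each $r$ it has atoms $A_r,A_r'$ of positive measure, more than $\epsilon$ apart, in pieces whose indices differ by $r$. Let $Y_n$ be the atom containing $z_n$, and let $\mathcal G_n=\sigma(Y_i:i\le n)$.

By the Bernoulli property, $\bigcap_g\mathcal G_{-g}$ is generated by the pieces. The reverse martingale theorem then gives $g$, $c>0$ and a set $H\in\mathcal G_{-g}$ such that:

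- $\mu(H^c)<\frac12\min_r\mu(A_r)$;
- on $H$, every atom of the current piece has conditional probability at least $c$ given $\mathcal G_{-g}$.

Fix a lag $m\ge g$ with $m\equiv r$. Call a time $n$ *favorable* if $Y_{n-m}=A_r$ and $z_n\in H$. This condition is $\mathcal G_{n-g}$-measurable. At a favorable time, $Y_n=A_r'$ has conditional probability at least $c$, and this outcome interrupts the diagonal.

Within one residue class modulo $g$, a diagonal therefore survives $k$ favorable times with probability at most $(1-c)^k$. Take $k=\lceil\ln^2N\rceil$, and sum over lags and starting times. Almost surely, for large $N$, no diagonal of lag at least $g$ contains $gk$ favorable times.

Now fix $\delta>0$. By the ergodic theorem, every window of length $\delta N$ in $[0,N)$ has the expected frequencies of $A_r$ and $H$, up to $o(N)$. A diagonal of that length would thus contain of order $N$ favorable times, which is impossible.

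Finally, take one of the finitely many lags $w<m<g$. The set $\{d(z,f^mz)>\epsilon\}$ has positive measure, so every such window eventually meets it. Hence $\ell_{\max}=o(N)$. ∎

### 4.2 Large nonlinearity

**Theorem 6.** *Let $K$ be large enough. Use a fixed threshold $0<\epsilon\le3$, or a global fixed rate $0<RR\le1/9$. Almost every orbit with $\lambda>\frac23\ln K$ satisfies $N\,DIV\to\infty$. If $K\in2\pi\mathbb N$, it also satisfies $DIV\le N^{-1/6+o(1)}$.*

By Sec. 2.3, these orbits fill all but $O(1/\ln K)$ of the area.

*Proof.* The lifted angles obey $\theta_{i+1}=2\theta_i+K\sin\theta_i-\theta_{i-1}$. Let $e$ be a coordinate vector of the $(\theta_{-1},\theta_0)$ plane, and put $\omega_i=\partial_e\theta_i$ and $\alpha=K^{-2/3}$. Call $n\ge1$ a *hyperbolic time* if
$$|\omega_i|\le\alpha^{n-i}|\omega_n|\qquad(-1\le i\le n).$$
These are the record times of $\alpha^n|\omega_n|$. For at least one of the two choices of $e$, the running maximum grows at the exponential rate $\lambda-\frac23\ln K>0$. It grows by a bounded factor per step, so hyperbolic times have positive lower density.

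At a hyperbolic time $n$, put $z(s)=z+se/\omega_n$ for $|s|\le10$, and let $\Delta_i=\theta_i(s)-\theta_i(s')$. We claim that
$$\big|\Delta_i-(s-s')\omega_i/\omega_n\big|\le80K^{-1/3}\alpha^{2(n-i)}|s-s'|\qquad(i\le n).\tag{5}$$

This is clear for $i\le0$. Suppose it holds for all $j<i$ and all $s,s'$. Then $|\Delta_j|\le2\alpha^{n-j}|s-s'|$, and both orbits are within $20\alpha^{n-j}$ of $\theta_j$. So $\Delta$ solves the linearized equation with a forcing at step $j$ of size at most $40K\alpha^{2(n-j)}|s-s'|$. By time $i$, this forcing is amplified by at most $(K+3)^{i-j-1}$. Since $(K+3)\alpha^2\le1/2$, summation gives (5).

Almost every $z$ is a density point of its component along both coordinate lines. As the hyperbolic time $n$ grows, the values of $s$ with $z(s)\in\operatorname{supp}\mu$ therefore become dense in $[-10,10]$.

For any $m\ge1$, (5) shows that $\theta_n-\theta_{n-m}$ changes by $s+O(K^{-1/3})$. It thus comes within $0.1$ of $\pi$ modulo $2\pi$ at some point of the support. Hence $\epsilon_c>3$, and Theorem 5 applies.

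For a fixed rate, divide the torus into nine squares of diameter $2\pi\sqrt2/3<3$. By the Cauchy–Schwarz inequality, at least one ninth of all pairs share a square. So the threshold is at most 3.

The bound $N^{-1/6+o(1)}$ is proved in Appendix B. ∎

## 5. Conclusions

Both power laws of Daquin and Kovács hold in a standard map with triangular kick. The chaotic one has an explicit constant and Rayleigh fluctuations. It is produced by the longest cluster of sticky episodes, and hyperbolicity serves to keep other diagonals short.

For the sine kick, the regular law holds and each chaotic component has a sharp detection threshold. For large $K\in2\pi\mathbb N$, the decay is a power law in the sense that $N^{-1}\ll DIV\le N^{-1/6+o(1)}$ on most of the torus. We have not proved the exponent $-1/2$ for the sine kick. Doing so would require control of the trapping statistics near its hierarchy of islands.

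## Appendix A. Proof of Lemma 3

Each $h_k$ increases along a segment. The cells are therefore met in the order
$$\text{corner},\ \text{fan},\ k=2,\ \text{fan},\ \text{central},\ \text{fan},\ k=2,\ \text{fan},\ \text{corner}.$$
A complete crossing of the central cell or of a $k=2$ cell has a full image. So a segment with no full image meets at most one $k=1$ cell, one fan and one $k=2$ cell.

A complete crossing of a fan cell has an image of length $4\eta^*$, where $\eta^*$ is the largest value of $\eta$ on it. Any image from cell $k$ has length at most $C/k$.

### A.1 Growth

If the pieces of $W$ have proportions $x_i$ and expansions $\Lambda_i$, then
$$\mathbb EV(W_1)/V(W)=\sum_i x_i^{1-q}\Lambda_i^{-q}.$$
Suppose the completely crossed cells of one fan have total proportion $x$. They contribute at most
$$|W|^{q-1}\int_0^{x|W|}(4\eta)^{-q}d\eta=x^{1-q}\Lambda_*^{-q},\qquad \Lambda_*^{-1}=\tfrac14(10/9)^{10}<0.718.$$
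There are boundedly many other pieces, so the ratio is always bounded.

Now let $W$ be short. If it crosses no fan cell completely, it has at most three pieces, with distinct $k$. Hölder's inequality bounds the ratio by $(3/11+3/23+3/35)^q<1$.

Otherwise, all its fan cells have $k\to\infty$ as $|W|\to0$. The two incomplete fan pieces then contribute $o(1)$, and the ratio is at most $(3/11+0.718)^q+o(1)<1$. This proves item 1.

### A.2 Regeneration

*There is $c>0$ such that, for $n\ge C\ln(2+V(W_0))$, with probability at least $c$ the segment $W_n$ is full and the last cell visited is central.*

Suppose $W$ has no full image, and let $l$ be the length of its longest image.

- The $k=1$ piece has length at most $3l/11$.
- Among the pieces with $k\ge2$, the one with largest $\eta$ has length at most $3l/23$.
- The remaining pieces have total length at most $l/4$. Indeed, either there is only one, with expansion above 4, or the outermost is complete and all lie in $\eta\le\eta^*\le l/4$.

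Hence $l\ge\frac32|W|$. The longest image is chosen with probability at least $1/(4k)\ge c|W|$. A full image, when there is one, is chosen with probability at least $1/8$.

A segment with bounded $V$ therefore becomes full in bounded time, with probability bounded below. A full segment crosses the central cell with probability at least $1/4$, and is then full again. Item 1 and Markov's inequality complete the argument.

### A.3 Loss of memory

Let $W,W'$ be full segments at horizontal distance at most $\rho$. We first show that their itinerary laws differ by at most $C\rho^{q/2}$ in total variation.

Fix $n$ and $x\in W$, and let $\Phi_j$ be the affine branch of $F^j$ at $x$. Let $x'$ be the point on the line of $W'$ for which $\Phi_nx'-\Phi_nx$ is horizontal. Inverse branches preserve the cone $|dv|\le\frac3{11}|du|$. Therefore
$$|\Phi_jx'-\Phi_jx|\le r_j:=C\rho(3/11)^j\qquad(j\le n).$$

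Each cell is cut out of the strip $|u|<1$ by at most six lines of slope at most $1/4$, counting $v=\pm1$. Call $x$ *good* if every $F^jx$, $j<n$, is farther than $r_j$ from the lines of its cell. For good $x$, the point $x'$ lies in $W'$ and has the same first $n$ cells.

On any segment, the points within $r$ of the lines of their cell have length $O(\sqrt r)$. To see this, note that each cell with $k\le r^{-1/2}$ contributes $O(r)$, and the others have $\eta=O(\sqrt r)$. By item 1, the probability of not being good is at most
$$\sum_j\mathbb E\min\big(1,C\sqrt{r_j}/|W_j|\big)\le C\sum_jr_j^{q/2}\le C\rho^{q/2}.$$
On each cylinder, $x\mapsto x'$ is affine with derivative $\prod_j(4k_j-\tau_j)/(4k_j-\tau_j')=1+O(\rho)$, since the slopes converge geometrically. The claim follows, uniformly in $n$.

Next, consider two initial segments with $V\le V_1$, and the distance between their itinerary laws from time $n$ on. Let $D(V_1)$ be the limit as $n\to\infty$ of the supremum of this distance, and put $D=\sup_{V_1}D(V_1)$.

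Run the two chains independently. Apply A.2 and then $i$ central steps, each of which contracts horizontal distances by $3/11$. With a probability $c_i>0$ independent of $V_1$, both segments are then full and $2(3/11)^i$-close. The values of $V$ at that time are tight by item 1. Thus
$$D\le c_i\,C(3/11)^{iq/2}+(1-c_i)D.$$
Letting $i\to\infty$ gives $D=0$.

Since $\nu$ is an invariant mixture of full segments, the convergence in item 2 follows. The two-sided itinerary determines the point, so $F$ is mixing and $\mu$ is ergodic.

### A.4 Pairs of long excursions

Vertical lines meeting cell $k$ have measure $O(1/k)$. A piece with image length $l\le C/k$ has probability at most $Cl/k$ on its line. So
$$\mathbb E_\nu[V(W_1);\,R_0=2k-1]\le Ck^{q-3}.$$
This gives $\mathbb E_{\nu_R}V(W_1)<\infty$ and $\mathbb E_\nu[V(W_1);R_0>t]\le Ct^{q-2}$. Also,
$$\nu(R_j>s\mid\mathcal F_j)\le\min\big(1,C/(s|W_j|)\big)\le Cs^{-q}V(W_j).$$
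Item 1 now yields item 3 for $j>0$. The involution $(u,v)\mapsto(v,u)$ preserves $S$ and conjugates $f$ to $f^{-1}$, which gives the case $j<0$.

### A.5 Interruption of diagonals

All past coordinates are affine functions of the current coordinate $v$ on $W_j$. An excursion multiplies their slopes by $1/(4k-\tau)$ in modulus, and creates new slopes of modulus at most one. After a central step, every strictly earlier coordinate thus has slope at most $3/11$ in modulus.

Suppose $W_j$ is full after a central step, and let $n=T_j\ge m$. Then $\xi_n-\xi_{n-m}$ has slope in $[8/11,14/11]$. Its values at two points taken in $(-1,-0.95)$ and $(0.95,1)$ differ by between $1.38$ and $2.55$. Modulo 4, this exceeds $4/\pi$. So $|\theta_n-\theta_{n-m}|>1$ throughout one of these two intervals.

Cylinders of depth four have length below $0.012$. Those contained in that interval therefore have probability at least $0.019$.

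By A.2, there is then $n_0$ with the following property. From any state with $V\le V_*$, with probability at least $c$, the next $n_0$ cells force an interruption.

Let $Z_i$ indicate that no interruption has been forced by return $j+in_0$. Put $\widetilde V_i=1+\gamma V(W_{j+in_0})$. Item 1 gives
$$\mathbb E[Z_{i+1}\widetilde V_{i+1}\mid\mathcal F_{j+in_0}]\le Z_i\big(1-c\mathbf 1_{V\le V_*}+\gamma\vartheta V+\gamma C\big),$$
where $V=V(W_{j+in_0})$. For $V_*$ large and $\gamma$ small, the right side is at most $\vartheta'Z_i\widetilde V_i$, with $\vartheta'<1$. Iteration proves item 4.

### A.6 Occupation of small balls

By compactness it suffices to treat one ball of radius $r$. With probability $1-O(1/N)$, the excursions meeting $[0,N)$ last at most $3N$ in total.

An excursion of duration $R$ advances in steps of size at least $c/R$. It therefore visits the ball at most $C(rR+1)$ times. For $R_*$ large and $r$ small, the excursions longer than $R_*$ contribute at most $\rho N/2$ visits.

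The other excursions that meet the ball start in a union $E$ of $R_*$ balls of radius $C(R_*)r$. Choose $k$ with $2(3/11)^k\le r$. Let $\chi_j$ indicate that the current atom of $\mathcal F_{j+k}$ meets $F^{-j}E$. With $U_j=V(W_j)^{1/2}$,
$$\mathbb E[\chi_j\mid\mathcal F_j]\le C(R_*)\,r^{q/2}U_j.$$
The sum $\sum_{j\le N}(\chi_j-\mathbb E[\chi_j\mid\mathcal F_j])$ has variance $O(kN)$.

By item 1 and Jensen's inequality, $\mathbb E[U_{j+1}\mid\mathcal F_j]\le\sqrt\vartheta\,U_j+C$. Hence $(1-\sqrt\vartheta)\sum_{j\le N}U_j$ is at most $U_1+CN$ plus a martingale of variance $O(N)$.

For small $r$, Chebyshev's inequality gives $R_*\big(1+\sum_{j\le N}\chi_j\big)<\rho N/2$ with probability $1-O(1/N)$. This proves item 5. ∎

## Appendix B. Power-law decay for $K\in2\pi\mathbb N$

With $x=\theta+\pi/2$, the dynamics modulo $2\pi$ is
$$x_{j+1}-2x_j+x_{j-1}=K(1-\cos x_j)\ge0.$$
Let $\Gamma$ be the set of states $(x_0,x_1)$ with $x_0\in[1,2]$ whose lifted orbit decreases to 0. Let $\Gamma_\delta$ be its $\delta$-neighborhood.

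**Crossing.** Every curve with $x_0\in[1,2]$ along which $x_1$ runs from 0 to 3 meets $\Gamma$. Indeed, consider two conditions: the orbit decreases strictly until it is negative, or it increases while still positive. They define disjoint open sets, and each contains one endpoint of the curve. By convexity, an orbit in neither set decreases to 0.

**Trapping.** On $\Gamma$, put $y_j=x_j-x_{j+1}$. Since $\sum_{j\ge1}K(1-\cos x_j)=y_0\le2$, the convergence $x_j\to0$ is uniform. Moreover,
$$y_{j-1}^2=\sum_{i\ge j}K(1-\cos x_i)(y_{i-1}+y_i)\ge2K\int_0^{x_j}(1-\cos x)\,dx.$$
This gives $x_j^{-1/2}-x_{j-1}^{-1/2}\ge\sqrt{K/12}-o(1)$. Hence $Kx_j\le(12+o(1))/j^2$.

Fix $\gamma>0$, and let $\Delta_j$ be the deviation of an orbit that starts $\delta$-close. As long as $|\Delta_i|\le i^{-2-\gamma}$ for $i<j$,
$$|\Delta_j|\le C\delta j+\sum_{i<j}(j-i)\frac{12+o(1)}{i^2}|\Delta_i|.$$
Since $12<(3+\gamma)(4+\gamma)$, induction gives $|\Delta_j|\le C\delta j^{4+\gamma}$.

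An orbit entering $\Gamma_\delta$ thus stays within $O(j^{-2})$ of the fixed point for $j\le c\delta^{-1/(6+2\gamma)}$. It produces a diagonal of comparable length.

**Hitting.** Work on a line of direction $e$, with length measure $|\cdot|$. At a hyperbolic time $n$ of $z$, consider the interval $\{z(s):|s|\le10\}$ of (5).

Along this interval, $x_n$ sweeps $[1,2]$ modulo $2\pi$ while $x_{n-1}$ barely moves. So $x_{n+1}$ sweeps a range of order $K$, and the image at time $n+1$ meets $\Gamma$. By (5), the map $s\mapsto z_{n+1}$ is uniformly Lipschitz. A proportion at least $c\delta$ of the interval therefore lands in $\Gamma_\delta$.

Fix $\beta>0$. Let $A$ be the set of points that avoid $\Gamma_{2\delta}$ up to time $N+1$ and have at least $\beta N$ hyperbolic times in $[1,N]$. Let $A_n\subset A$ consist of those for which $n$ is hyperbolic.

For $z\in A_n$, (5) shows that its whole interval avoids $\Gamma_\delta$ before time $n-C\ln(1/\delta)$. By Vitali's covering lemma,
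$$|A_n|\le\frac C\delta\,\Big|\big\{\text{the first entry into }\Gamma_\delta\text{ occurs in }[n-C\ln(1/\delta),\,n+1]\big\}\Big|.$$
Summing over $n\le N$ gives $\beta N|A|\le C\delta^{-1}\ln(1/\delta)$.

Take $\delta=N^{\gamma-1}$, with $N$ a power of two and $\beta$ rational. By the Borel–Cantelli lemma and Fubini's theorem, almost every orbit with $\lambda>\frac23\ln K$ enters $\Gamma_{2\delta}$ by time $N+1$, for all large such $N$. Its plot of size $2N$ then has
$$\ell_{\max}\ge cN^{(1-\gamma)/(6+2\gamma)}.$$
Monotonicity in $N$ and the limit $\gamma\to0$ give $DIV\le N^{-1/6+o(1)}$ at every fixed threshold. Fixed rates are covered by Sec. 2.2. ∎
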